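\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\title{A short proof of the lifting principle for canonical stability indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
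\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $r_n$ be the least integer such that the $m$-canonical map of every smooth projective $n$-fold of general type is birational for all $m\geq r_n$. Chen and Liu proved that $m\geq r_{n-1}$ suffices once the canonical volume exceeds a constant depending only on $n$, together with an analogue for the geometric genus. We give a short proof of both statements. Besides the finiteness of $r_n$, the tools are resolution of singularities, Fujita approximation and Nadel vanishing. We use neither the minimal model program nor the fibration and extension theorems on which the earlier proofs rest.
\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are irreducible and defined over $\bC$.

A basic question about a smooth projective variety $V$ of general type is how soon its pluricanonical maps $\varphi_{m,V}$ become birational. This is measured by the {\em canonical stability index}
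$$r_s(V):=\min\{l\in\bZ_{>0}\mid \varphi_{m,V}\text{ is birational onto its image for all }m\geq l\}.$$
Hacon--McKernan (\cite{HM06}), Takayama (\cite{Tak06}) and Tsuji (\cite{Tsu06}) showed that $r_s(V)$ is bounded in terms of $n=\dim V$. Write $r_n$ for its maximum over all $n$-folds of general type, and $r_n^+$ for its maximum over those with $p_g>0$. For instance, $r_1=r_1^+=3$ and $r_2=r_2^+=5$ (\cite{Bom73}).

Our purpose is to give a simpler proof of the following theorem of Chen and Liu, which settled a problem of McKernan (see \cite[Conjectures 6.1 and 6.2]{CJ17}).

\begin{thm}\label{main} {\rm (\cite[Theorem 1.1]{CL23})}
Let $n\geq 2$. There is a number $\mathfrak{V}(n)>0$ such that every smooth projective $n$-fold $V$ of general type has the following properties:
\begin{itemize}
\item[(1)] if $\vol(V)>\mathfrak{V}(n)$, then $r_s(V)\leq r_{n-1}$;
\item[(2)] if $p_g(V)>\mathfrak{V}(n)$, then $r_s(V)\leq r_{n-1}^+$.
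\end{itemize}
\end{thm}

Earlier results are due to Bombieri (\cite{Bom73}) for $n=2$, to Todorov (\cite{Tod07}) and Chen (\cite{C03}) for $n=3$, and to Chen--Jiang (\cite{CJ17}) for $n=4$ and, in part, $n=5$. For $n\geq 4$ and large volume, Lacini (\cite{Lac23}) obtained the bound $\max\{r_{n-1},(n-1)r_{n-2}+2\}$.

Products show that Theorem \ref{main} is sharp.

\begin{eg}\label{product}
Let $F$ be a smooth projective $n$-fold of general type and $\Gamma$ a smooth curve of genus $g\geq 2$. By the K\"unneth formula,
$$r_s(F\times\Gamma)=\max\{r_s(F),r_s(\Gamma)\},$$
while $\vol(F\times\Gamma)=(n+1)(2g-2)\vol(F)$ and $p_g(F\times\Gamma)=g\,p_g(F)$. In particular, the sequences $\{r_n\}$ and $\{r_n^+\}$ are non-decreasing.
\end{eg}

Choosing $F$ with maximal index and letting $g$ grow, one gets the form of Theorem \ref{main} known as the lifting principle.

\begin{cor}\label{lifting}
Let $n\geq 1$ and $L\geq\mathfrak{V}(n+1)$. Then $r_n$ (resp.\ $r_n^+$) is the largest value of $r_s(V)$ among smooth projective $(n+1)$-folds $V$ of general type with $\vol(V)>L$ (resp.\ $p_g(V)>L$).
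\end{cor}

The known proof of Theorem \ref{main} has two halves. The first, \cite[Theorem 6.8]{CJ17}, produces a fibration whose general fiber is birationally bounded and is a component of the non-klt locus of a divisor $\Delta\sim_\bQ\delta K_V$ with $\delta$ small. Wang (\cite{Wang25}) found a gap in its original proof and gave a new one, which successively refines Lacini's families of tigers and uses the finite generation of canonical rings. The second half, \cite[Theorem 1.5]{CL23}, extends pluricanonical forms from such fibers. It uses minimal models, Nakayama's Zariski decomposition, adjunction for klt-trivial fibrations, Birkar's bound for lc thresholds and the Hacon--McKernan extension theorem. Liu (\cite{Liu26}) recently generalized and simplified the second half. He dispenses with the last ingredient, but still relies on the minimal model program and on uniform bounds for lc thresholds.

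We replace both halves. The key is to work with base loci in place of non-klt loci. Below, ``any two very general fibers'' means the fibers over any two different points outside a fixed countable union of proper closed subsets of the base. No further condition is put on the pair.

\begin{defi}\label{cond}
Let $X$ be a projective variety, $L$ a Cartier divisor on $X$ and $c>0$. Let $f:X\dashrightarrow T$ be a dominant rational map with irreducible general fiber and $\dim T>0$. We say that $f$ satisfies {\em Condition $(I)_{L,c}$} if, for any two very general fibers $X_1$ and $X_2$, there are an integer $l>0$ and a linear system $\Lambda\subseteq|lL|$ such that, for $i=1,2$,
\begin{itemize}
\item[(1)] $X_i$ is an irreducible component of the base locus $\Bs\Lambda$;
\item[(2)] every member of $\Lambda$ has multiplicity at least $cl$ along $X_i$.
\end{itemize}
\end{defi}

Our first half is a statement of projective geometry, in which the canonical divisor plays no role.

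\begin{thm}\label{fibration}
Given an integer $n>0$ and a function $\theta:\bZ_{>0}\to\bZ_{>0}$, one can find an integer $v>0$ with the following property:
\begin{quote}
Let $X\subseteq\bP^N$ be a projective variety of dimension $n$ and degree $>v$, with hyperplane class $H$. Then there are an integer $e>0$ and a dominant rational map $f:X\dashrightarrow T$, with $T$ smooth projective and $\dim T>0$, such that
\begin{itemize}
\item[(1)] the general fiber of $f$ is irreducible of degree $\leq e$;
\item[(2)] $f$ satisfies Condition $(I)_{H,\theta(e)}$.
\end{itemize}
\end{quote}
\end{thm}

The fibers are allowed to be points. To state the second half, we put
$$\mu(F):=\sup\Big\{\frac{1}{j}\mult_zD\ \Big|\ j>0,\ D\in|jK_F|,\ z\in F\Big\}$$
for a smooth projective variety $F$, with $\mu(F)=0$ if $F$ is a point or if there is no such $D$.

\begin{thm}\label{extension}
Let $f:V\to T$ be a fibration, where $V$ is a smooth projective $n$-fold of general type and $\dim T>0$. Suppose that, for some integer $C>0$,
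\begin{itemize}
\item[(1)] $\mu(F)\leq C$ for all fibers $F$ over a dense open subset of $T$;
\item[(2)] $f$ satisfies Condition $(I)_{K_V,2nC}$.
\end{itemize}
Then, for every $m\geq 2$ and any two very general fibers $F_1$ and $F_2$, restriction gives a surjection
$$H^0(V,mK_V)\to H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2}).$$
\end{thm}

Hypothesis (2) asks for more than the non-klt hypothesis of \cite[Theorem 1.5]{CL23}, a result which we neither use nor reprove. The point is that Theorem \ref{fibration} supplies the stronger hypothesis.

Here is why it helps. If a fiber $F$ is a component of $\Bs\Lambda$, then $\Lambda$ restricts non-trivially to every other fiber near $F$, so its multiplicity at all points of those fibers is bounded. A small multiple of $\Lambda$ is therefore very singular along $F$ and harmless on the rest of a neighborhood of $F$. Every pluricanonical form on a general fiber extends to such a neighborhood. Hence Nadel vanishing applies with no study of the multiplier ideal along $F$ itself, and no adjunction is needed.

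Several ideas are borrowed. The division into two halves, including the use of an arbitrary function $\theta$, comes from \cite[Section 6]{CJ17}. The base loci of Section \ref{sec-fib}, the differentiation lemma and the pigeonhole argument go back to Ein--K\"uchle--Lazarsfeld (\cite{EKL95}; see also \cite{AI20}). Their method was used to construct fibrations by Hwang--Keum (\cite{HK03}) and by Lacini (\cite{Lac23}), whose intrinsic tigers, as used in \cite{Wang25}, are the closest precedent for Theorem \ref{fibration}. Bounding the degree of a base component by Fujita's method follows K\"uchle--Steffens (\cite[\S 2.5]{KS96}); here it lets us find the fibration in one step. The induction in Step 2 of Section \ref{sec-ext} is adapted from the proofs of the invariance of plurigenera by Siu (\cite{Siu98}) and P\u{a}un (\cite{Pau07}).

\section{Preliminary}

\subsection{Fibrations and linear systems}
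Points are closed points and neighborhoods are Zariski open. A {\em fibration} is a surjective morphism with connected fibers between smooth projective varieties; it may be birational. For a dominant rational map $X\dashrightarrow T$ and a general point $u\in T$, the fiber $X_u$ is understood to be closed up in $X$.

Let $\Lambda$ be a non-empty linear system of Cartier divisors on a projective variety $X$ of dimension $n$. If a subvariety $Y$ meets the smooth locus of $X$, then $\mult_Y\Lambda$ denotes the least multiplicity along $Y$ of a member of $\Lambda$. Take a resolution $\pi:W\to X$ on which the moving part $M$ of $\pi^*\Lambda$ is free. The {\em moving self-intersection number} of $\Lambda$ is $\Lambda^{[n]}:=M^n$. We use Fujita approximation in the following form.

\begin{thm}\label{fujita} {\rm (\cite{Fuj94}, \cite[Theorem 11.4.11]{Laz04})}
If $D$ is a big Cartier divisor on a projective variety of dimension $n$, then $\vol(D)=\limsup_{q\to\infty}|qD|^{[n]}/q^n$.
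\end{thm}

Since $|jqD|^{[n]}\geq j^n|qD|^{[n]}$ for $j>0$, it follows that $|qD|^{[n]}\geq q^n(\vol(D)-1)$ for all sufficiently divisible $q$.

\begin{lemma}\label{bezout}
Let $L$ be a very ample divisor on a projective variety $X$ of dimension $n$, and let $\Lambda\subseteq|L|$ be a non-empty linear system. Let $Y$ be a $d$-dimensional irreducible component of $\Bs\Lambda$ which meets the smooth locus of $X$. Then
$$(\mult_Y\Lambda)^{n-d}\,(L^d\cdot Y)\leq L^n-\Lambda^{[n]}.$$
\end{lemma}

\begin{proof}
Intersect $n-d$ general members of $\Lambda$ and $d$ general members of $|L|$. Outside $\Bs\Lambda$ they meet in $M^{n-d}\cdot(\pi^*L)^d$ points. This number is at least $M^n$, because $M$ and $\pi^*L$ are nef and $\pi^*L-M$ is effective.

They also meet in $L^d\cdot Y$ points of $Y$. These are smooth points of $X$ lying on no other component of $\Bs\Lambda$, so they are isolated in the intersection. Each has intersection multiplicity at least $(\mult_Y\Lambda)^{n-d}$. As $L$ is free, the multiplicities of the isolated points add up to at most $L^n$ (see \cite[\S\S 12.2--12.4]{Ful98} for the last two facts).
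\end{proof}

\subsection{Generic points and differentiation}\label{generic}
Let $X\subseteq\bP^N$ be a projective variety defined over a countable algebraically closed field $\Bbbk\subset\bC$. Following Weil, we call a point or a subvariety of $X$ {\em generic} if it lies in no proper closed subset of $X$ defined over $\Bbbk$. There are only countably many such subsets. Thus a very general point is generic, and every generic subvariety contains a dense set of generic points of $X$.

The group $\Aut(\bC/\Bbbk)$ acts on points, subvarieties and sections of $\OO_X(q)$, preserving dimensions, degrees and multiplicities. Evaluation at a generic point $x$ identifies $\Bbbk(X)$ with a subfield $\Bbbk(x)\subset\bC$. Since $\bC$ has uncountable transcendence degree over $\Bbbk$, we have:
\begin{itemize}
\item[(i)] $\Aut(\bC/\Bbbk)$ is transitive on the generic points of $X$;
\item[(ii)] the stabilizer of $x$ has fixed field $\Bbbk(x)$, so every equivariant map from the set of generic points to a projective space is induced by a rational map defined over $\Bbbk$.
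\end{itemize}

The next lemma is a version of the differentiation lemma of \cite{EKL95}.

\begin{lemma}\label{diff}
Let $x,y\in X$ be generic points and $q,a,b$ positive integers. Assume that every section of $\OO_X(q)$ of order $\geq a$ at $x$ vanishes at $y$. Then every section of order $\geq a+b$ at $x$ has order $\geq b$ at $y$.
\end{lemma}

\begin{proof}
Write $X=X_\Bbbk\times_\Bbbk\bC$. A $\Bbbk$-derivation $\partial$ of $\bC$ acts as $1\otimes\partial$ on the local rings of $X$ and on $H^0(X,\OO(q))=H^0(X_\Bbbk,\OO(q))\otimes_\Bbbk\bC$. The two actions agree in any trivialization defined over $\Bbbk$. By the Leibniz rule, $\partial$ lowers the order of a section at any point by at most one.

Let $z_1,\dots,z_n$ be a transcendence basis of $\Bbbk(X)$ over $\Bbbk$. As $y$ is generic, the functions $\xi_i=z_i-z_i(y)$ are local coordinates at $y$, and the numbers $z_i(y)$ are algebraically independent over $\Bbbk$. Hence there are $\Bbbk$-derivations $\partial_1,\dots,\partial_n$ of $\bC$ with $\partial_i\xi_j=\delta_{ij}$. If a section $s$ has order $h>0$ at $y$, with leading form $P(\xi)$, then
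$$\partial_is\equiv\partial P/\partial\xi_i\pmod{\mathfrak{m}_y^h}.$$
So some $\partial_is$ has order exactly $h-1$ at $y$.

Suppose that $\ord_xs\geq a+b$ and $\ord_ys=h<b$. Applying $h$ suitable derivations, we get a section of order $\geq a$ at $x$ which does not vanish at $y$, a contradiction.
\end{proof}

\subsection{Multiplier ideals}
Let $V$ be a smooth projective variety and $\fq=\prod\fa_i^{c_i}$ a formal product of non-zero ideal sheaves with rational exponents $c_i\geq0$. An effective $\bQ$-divisor $\sum c_iE_i$ is regarded as the product $\prod\OO_V(-E_i)^{c_i}$. Orders and multiplicities of $\fq$ are defined by linearity. A germ $h\in\OO_{V,z}$ belongs to the {\em multiplier ideal} $\JJ(\fq)$ exactly when
\begin{equation}\label{val}
\ord_P(h)+a(P,V)>\ord_P(\fq)
\end{equation}
for every prime divisor $P$ over $V$ whose center contains $z$. Here $a(P,V)$ is the log discrepancy.

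\begin{lemma}\label{mi}
With this notation, the following statements hold.
\begin{itemize}
\item[(1)] If $\mult_z\fq<1$, then $\JJ(\fq)$ is trivial at $z$.
\item[(2)] If $Z\subsetneq V$ is a subvariety with $\mult_Z\fq\geq\codim Z$, then $\JJ(\fq)\subseteq\II_Z$.
\item[(3)] {\rm (Nadel vanishing)} Let $L$ and $M_i$ be divisors such that each $\OO_V(M_i)\otimes\fa_i$ is globally generated and $L-K_V-\sum c_iM_i$ is ample. Then $H^1(V,\OO_V(L)\otimes\JJ(\fq))=0$.
\item[(4)] Let $\fb$ be a non-zero ideal sheaf and $h\in\OO_{V,z}$ a germ with $h^k\in\fb$ for some $k>0$. If $\JJ(\fq)$ is trivial at $z$ and $0\leq\lambda\leq1/k$, then $h\in\JJ(\fq\cdot\fb^\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (1)--(3) are \cite[Proposition 9.5.13, Example 9.3.5, Theorem 9.4.8]{Laz04}, applied to $\bQ$-divisors built from general elements of the $\fa_i$. Statement (4) follows from \eqref{val}, since $\ord_P(h)\geq\lambda\ord_P(\fb)$ and $a(P,V)>\ord_P(\fq)$.
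\end{proof}

\subsection{Fibers of bounded degree}
The following standard construction plays the role of the lemma on bounded families in \cite[Section 2]{CL23}.

\begin{lemma}\label{model}
For all integers $n,e>0$ there is an integer $C(n,e)>0$ with the following property:
\begin{quote}
Let $X\subseteq\bP^N$ be a projective variety of dimension $n$. Let $f:X\dashrightarrow T$ be a dominant rational map to a smooth projective variety, possibly a point, whose general fiber is irreducible of degree $\leq e$. Then $X$ is birational over $T$ to a fibration $V\to T$ such that $\mu(F)\leq C(n,e)$ for all fibers $F$ over a dense open subset of $T$.
\end{quote}
\end{lemma}

\begin{proof}
We may fix $d=n-\dim T$. If $d=0$, take $V=T$. Let $d>0$, and let $\mathcal{H}\to P$ be the universal family of integral hypersurfaces of degree $\leq e$ in $\bP^{d+1}$. By resolution of singularities, generic smoothness and Noetherian induction, $P$ is a finite union of locally closed subvarieties $P_i$, each carrying a smooth projective family $\mathcal{Y}_i\to P_i$ and a $P_i$-morphism $\mathcal{Y}_i\to\mathcal{H}|_{P_i}$ which is birational on every fiber.

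Fix a relatively very ample divisor on each $\mathcal{Y}_i$, and let $A$ be its restriction to a fiber $F$. For $D\in|jK_F|$ and $z\in F$ we have
$$\mult_zD\leq D\cdot A^{d-1}=j\,(K_F\cdot A^{d-1}).$$
The number $K_F\cdot A^{d-1}$ depends only on $i$, so $\mu(F)$ is bounded in terms of $d$ and $e$.

We may assume that $N>d$. A general linear projection to $\bP^{d+1}$ maps the general fiber of $f$ birationally onto a hypersurface of degree $\leq e$. This gives a morphism from a dense open subset $T^0\subseteq T$ to some $P_i$, and $X$ is birational over $T$ to $\mathcal{Y}_i\times_{P_i}T^0$. Take for $V$ a smooth projective compactification of the latter on which the map to $T$ is a morphism.
\end{proof}

\section{A fibration theorem for varieties of large degree--The proof of Theorem \ref{fibration}}\label{sec-fib}

\begin{proof}[Proof of Theorem \ref{fibration}]
Define integers by
$$t_0=1,\qquad e_i=(2t_i)^n+1,\qquad t_{i+1}=2t_i+2\theta(e_i)\qquad(0\leq i<n),$$
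and set $v=t_n^n$. Let $X$ have degree $H^n>v$. Choose a field $\Bbbk$ as in Subsection \ref{generic} and a generic point $x\in X$.

\medskip
{\em Step 1.} A long interval on which the base loci have the same dimension.

Let $\beta$ be the blow-up of the smooth point $x$, with exceptional divisor $E$. Counting jets gives $\vol(\beta^*H-tE)\geq H^n-t^n>0$ for $t=1,\dots,t_n$. By Theorem \ref{fujita}, we can fix an integer $q>0$ such that, for all these $t$, the linear system
$$\Lambda_t(x):=\{D\in|qH|\mid\mult_xD\geq qt\}$$
is non-empty and satisfies
\begin{equation}\label{moving}
\Lambda_t(x)^{[n]}\geq q^n(H^n-t^n-1).
\end{equation}
Put $B_t(x):=\Bs\Lambda_t(x)$, and use the same notation at the other generic points. For a generic point $y$ and an integer $b>0$, Lemma \ref{diff} says that
\begin{equation}\label{triangle}
y\in B_t(x)\ \Longrightarrow\ \Lambda_{t+b}(x)\subseteq\Lambda_b(y)\ \Longrightarrow\ B_b(y)\subseteq B_{t+b}(x).
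\end{equation}

Let $d(t)$ be the largest dimension of a generic irreducible component of $B_t(x)$. Such components exist because $x\in B_t(x)$. By \ref{generic}(i), $d(t)$ is the same at all generic points. Since
$$0\leq d(t_0)\leq d(t_1)\leq\dots\leq d(t_n)\leq n-1,$$
we have $d(t_i)=d(t_{i+1})$ for some $i$. From now on write $t=t_i$, $t'=t_{i+1}$ and $e=e_i$. Then
$$d:=d(t)=d(2t)=d(t').$$

Fix a generic component $Y$ of $B_t(x)$ of dimension $d$. It is also a component of $B_{2t}(x)$. Generic points are dense in $Y$, so \eqref{triangle} gives
\begin{equation}\label{multY}
\mult_Y\Lambda_{2t}(x)\geq qt,\qquad\mult_Y\Lambda_{t'}(x)\geq q(t'-t)\geq2q\,\theta(e).
\end{equation}

\medskip
{\em Step 2.} The degree of $Y$ is at most $e$.

Apply Lemma \ref{bezout} to $\Lambda_{2t}(x)\subseteq|qH|$. By \eqref{moving} and \eqref{multY},
$$(qt)^{n-d}\,q^d\deg Y\leq q^n\big((2t)^n+1\big)=q^ne.$$
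Hence $\deg Y\leq e$.

\medskip
{\em Step 3.} The variety $Y$ is a fiber of a rational map.

For a generic point $y$, let $Z(y)$ be the sum of the $d$-dimensional generic components of $B_t(y)$. The Chow point of $Z(y)$ depends equivariantly on $y$. By \ref{generic}(ii), it equals $g(y)$ for a dominant rational map $g:X\dashrightarrow S$ defined over $\Bbbk$, where $S$ is a closed subvariety of the Chow variety of $X$. The cycles parametrized by $S$ sweep out a closed subset which is defined over $\Bbbk$ and contains $Y$. This subset must be $X$, so $\dim S\geq n-d$.

If $y\in Y$ is a generic point, then $B_t(y)\subseteq B_{2t}(x)$ by \eqref{triangle}. As $d(2t)=d$, each component of $Z(y)$ is a component of $B_{2t}(x)$. So $g$ takes only finitely many values on a dense subset of $Y$, and is therefore constant on $Y$. Its value is a generic point of $S$, over which the fiber of $g$ has pure dimension $n-\dim S\leq d$. Thus $\dim S=n-d>0$, and $Y$ is a component of this fiber.

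Let $T$ be a smooth projective model of the algebraic closure of $\Bbbk(S)$ in $\Bbbk(X)$. The induced map $f:X\dashrightarrow T$ is defined over $\Bbbk$ and has irreducible general fiber, and $Y=X_u$ for a generic point $u\in T$. By Step 2, the general fiber has degree $\leq e$.

\medskip
{\em Step 4.} The map $f$ satisfies Condition $(I)_{H,\theta(e)}$.

Let $u_1,u_2$ be any two different generic points of $T$. For $j=1,2$, choose $\sigma_j\in\Aut(\bC/\Bbbk)$ with $\sigma_j(u)=u_j$, and put $x_j=\sigma_j(x)$. Then $X_{u_j}=\sigma_j(Y)$. Let $\Lambda\subseteq|2qH|$ be spanned by the divisors $D_1+D_2$ with $D_j\in\Lambda_{t'}(x_j)$. By \eqref{multY},
$$\mult_{X_{u_j}}\Lambda\geq2q\,\theta(e)\qquad(j=1,2).$$
Every generic component of $\Bs\Lambda=B_{t'}(x_1)\cup B_{t'}(x_2)$ has dimension at most $d(t')=d$. Since $X_{u_1}$ and $X_{u_2}$ are generic of dimension $d$, both are components of $\Bs\Lambda$.
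\end{proof}

\section{Extending pluricanonical forms from fibers--The proof of Theorem \ref{extension}}\label{sec-ext}

We say that a section of a line bundle lies in an ideal sheaf if its local equations do.

\begin{proof}[Proof of Theorem \ref{extension}]
Put $\delta=1/(2C)$, so that $0<\delta\leq1/2$. Let $T^0\subseteq T$ be a dense open subset over which $f$ is smooth and hypothesis (1) holds. We only consider fibers $F$ over $T^0$. They satisfy $K_V|_F\sim K_F$.

\medskip
{\em Step 1.} A criterion for lifting a section.

Let $F_1,F_2$ be two fibers for which hypothesis (2) provides a linear system $\Lambda\subseteq|lK_V|$. We prove the following statement.
\begin{quote}
{\em Let $L$ and $M$ be divisors on $V$, where $|M|$ is non-empty with base ideal $\fb$. Let $E\geq0$ be a $\bQ$-divisor of multiplicity $<1/2$ at every point. Let $k>0$ be an integer and $\lambda\in[0,1/k]$ a rational number such that
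$$L-(1+\delta)K_V-\lambda M-E$$
is ample. Let $s$ be a section of $\OO_V(L)$ on a neighborhood of $F_1$ such that $s^k$ lies in $\fb$. Then some $\tilde{s}\in H^0(V,L)$ satisfies $\tilde{s}|_{F_1}=s|_{F_1}$ and $\tilde{s}|_{F_2}=0$.}
\end{quote}

Let $\fa$ be the base ideal of $\Lambda$, and put
$$\fq=\fa^{\delta/l}\cdot E,\qquad\JJ=\JJ(\fq\cdot\fb^\lambda).$$
Since $\mult_{F_i}\fq\geq2nC\delta=n$, Lemma \ref{mi}(2) gives $\JJ\subseteq\II_{F_1}\cap\II_{F_2}$.

As $F_1$ is a component of $\Bs\Lambda$, there is an open subset of $f^{-1}(T^0)$ which meets $F_1$ and no other component of $\Bs\Lambda$. Its image $U$ is an open neighborhood of $f(F_1)$, and $F_1$ is the only fiber over $U$ contained in $\Bs\Lambda$. Shrink $U$ so that $s$ is defined on $f^{-1}(U)$.

Let $z$ be any point of $f^{-1}(U)\setminus F_1$, and $F$ the fiber through $z$. Some $D\in\Lambda$ does not contain $F$, so hypothesis (1) gives
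$$\mult_z\fa\leq\mult_zD\leq\mult_z(D|_F)\leq lC.$$
Hence $\mult_z\fq<\delta C+1/2=1$. By Lemma \ref{mi}(1) and (4), $s$ lies in $\JJ$ at $z$.

Thus the class of $s$ modulo $\JJ$ vanishes on $f^{-1}(U)\setminus F_1$. It glues with the zero section on $V\setminus F_1$ to a global section of $\OO_V(L)\otimes\OO_V/\JJ$. By Lemma \ref{mi}(3) we have $H^1(V,\OO_V(L)\otimes\JJ)=0$, so this section lifts to some $\tilde{s}\in H^0(V,L)$. Because $\JJ\subseteq\II_{F_1}\cap\II_{F_2}$, the section $\tilde{s}$ has the required restrictions.

\medskip
{\em Step 2.} The base ideals of $|pK_V+A|$ (yielding Inclusion \eqref{tower}).

Fix $m\geq2$. Let $\fc$ be the relative base ideal of $mK_V$, so that $\OO_V(mK_V)\otimes\fc$ is the image of $f^*f_*\OO_V(mK_V)\to\OO_V(mK_V)$. We may assume $\fc\neq0$, since otherwise $H^0(F,mK_F)=0$ for general $F$. Choose an ample divisor $A$ such that
$$L_p:=pK_V+A$$
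is free for $0\leq p<m$. Let $\fb_p$ be the base ideal of $|L_p|$. We claim that, for every $p\geq1$,
\begin{equation}\label{tower}
\fc^{\lfloor p/m\rfloor}\subseteq\fb_p\quad\text{over a dense open subset of }T.
\end{equation}
The open subset may depend on $p$. Note that \eqref{tower} implies $|L_p|\neq\emptyset$.

The case $p=1$ is clear. Assume \eqref{tower} for $p$, and write $p+1=hm+j$ with $0\leq j<m$. Let $F$ be a very general fiber and $U$ an affine neighborhood of $f(F)$. On $f^{-1}(U)$, the sheaf $\OO_V(L_{p+1})\otimes\fc^h$ is generated by the products
$$s=s_0s_1\cdots s_h,\qquad s_0\in H^0(V,L_j),\quad s_1,\dots,s_h\in H^0(f^{-1}(U),mK_V).$$
Since $h\geq\lfloor p/m\rfloor$, each such $s$ lies in $\fb_p$ near $F$. Moreover,
$$L_{p+1}-(1+\delta)K_V-\Big(1-\frac{\delta}{p}\Big)L_p=\frac{\delta}{p}A$$
is ample. Apply Step 1 with $F_1=F$, $L=L_{p+1}$, $M=L_p$, $E=0$, $k=1$ and $\lambda=1-\delta/p$. It shows that each $s$ agrees on $F$ with a global section of $L_{p+1}$. Therefore $\fc^h\OO_F\subseteq\fb_{p+1}\OO_F$. In other words, the surjection
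$$\OO_V/\fb_{p+1}\to\OO_V/(\fb_{p+1}+\fc^h)$$
restricts to an isomorphism on $F$. By generic flatness its target is flat over $T$ near $F$, so its kernel restricts to zero on $F$. By Nakayama's lemma and the properness of $f$, the kernel vanishes over a neighborhood of $f(F)$. This proves \eqref{tower} for $p+1$.

\medskip
{\em Step 3.} Removing the ample divisor $A$.

As $K_V$ is big, we have $aK_V\sim2A+G$ for an integer $a>0$ and a divisor $G\geq0$. Put
$$\lambda=\frac{m-1-\delta}{km+a},$$
where the integer $k$ is so large that $E=\lambda G$ has multiplicity $<1/2$ at every point. Then $0<\lambda<1/k$, and
$$mK_V-(1+\delta)K_V-\lambda L_{km}-E\sim_\bQ\lambda A$$
is ample.

Let $F_1,F_2$ be any two very general fibers. By generic base change, every element of $H^0(F_1,mK_{F_1})$ is the restriction of a section $s$ of $\OO_V(mK_V)$ defined over a neighborhood of $f(F_1)$. By the definition of $\fc$, the section $s^k$ lies in $\fc^k$. Hence it lies in $\fb_{km}$ near $F_1$, by \eqref{tower}. Step 1, with $L=mK_V$ and $M=L_{km}$, shows that $(s|_{F_1},0)$ is in the image of $H^0(V,mK_V)$. Exchanging $F_1$ and $F_2$ finishes the proof.
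\end{proof}

\section{The proof of Theorem \ref{main} and Corollary \ref{lifting}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=r_n$ and $\theta(e)=2nr\,C(n,e)$, with $C(n,e)$ as in Lemma \ref{model}. Let $v$ be the integer given by Theorem \ref{fibration} for $n$ and $\theta$. We show that
$$\mathfrak{V}(n):=\max\{C(n,v)^n,\ v+n\}$$
works. Assume that $\vol(V)>\mathfrak{V}(n)$ or $p_g(V)>\mathfrak{V}(n)$. Let $X\subseteq\bP^N$ be the image of the birational map $\varphi_{r,V}$, with hyperplane class $H$.

\medskip
{\em Step 1.} The degree of $X$ is larger than $v$.

Suppose that $\deg X\leq v$. By Lemma \ref{model}, with $T$ a point, $V$ has a smooth projective model $V'$ with $\mu(V')\leq C(n,v)$. A section of $jK_{V'}$ is then determined by its jet of order $jC(n,v)$ at one point, whence $\vol(V)\leq C(n,v)^n$. Also $X$ is non-degenerate, so
$$p_g(V)\leq h^0(V,rK_V)=N+1\leq\deg X+n\leq v+n.$$
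This contradicts our assumption.

\medskip
{\em Step 2.} A model to which Theorem \ref{extension} applies.

Take $e$ and $f:X\dashrightarrow T$ from Theorem \ref{fibration}, and put $C=C(n,e)$. The statement to be proved is birationally invariant. By Lemma \ref{model}, we may therefore assume that $f$ induces a fibration $V\to T$ with $\mu(F)\leq C$ for all fibers over a dense open subset of $T$.

On a common resolution $W$ of $X$ and $V$, the pull-back of $H$ is the moving part of $|rK_W|$. For every $l>0$ this gives an inclusion
$$H^0(X,lH)\subseteq H^0(W,lrK_W)=H^0(V,lrK_V).$$
These inclusions preserve the divisors of sections on a fixed dense open subset common to $X$ and $V$, and this subset meets every general fiber. Hence Condition $(I)_{H,2nrC}$ on $X$ implies Condition $(I)_{K_V,2nC}$ on $V$. By Theorem \ref{extension},
\begin{equation}\label{surj}
H^0(V,mK_V)\to H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2})
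\end{equation}
is surjective for every $m\geq2$ and any two very general fibers.

\medskip
{\em Step 3.} The birationality of $\varphi_{m,V}$.

Let $m\geq r_{n-1}$ in case (1), and $m\geq r_{n-1}^+$ in case (2). In both cases $m\geq3$. A general fiber $F$ is either a point or a variety of general type of dimension at most $n-1$. In case (2) it has $p_g(F)>0$, since a non-zero section of $K_V$ restricts to a non-zero section of $K_F$. By the monotonicity noted in Example \ref{product}, $\varphi_{m,F}$ is birational.

By \eqref{surj}, the system $|mK_V|$ is non-empty and separates any two points outside its base locus which lie on different very general fibers. So $f$ is constant on a very general fiber of $\varphi_{m,V}$; that is, $f$ factors rationally through $\varphi_{m,V}$. Again by \eqref{surj}, the restriction of $\varphi_{m,V}$ to a very general fiber $F$ is the birational map $\varphi_{m,F}$. Hence $\varphi_{m,V}$ is birational onto its image.
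\end{proof}

\begin{proof}[Proof of Corollary \ref{lifting}]
Theorem \ref{main} gives the upper bounds. They are attained by the products $F\times\Gamma$ of Example \ref{product}, where $g$ is large and $r_s(F)=r_n$ (resp.\ $r_s(F)=r_n^+$ and $p_g(F)>0$).
\end{proof}

\end{document}
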